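# A short proof of the uniform incompressible limit for tumor growth with active motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Perthame and Souganidis proved that the solutions of $\partial_t\rho-\Delta\rho^m-\nu\Delta\rho=\rho G(p)$ converge uniformly as $m\to\infty$, and described the limit by the viscosity solution of an elliptic–parabolic equation. We give a self-contained proof that never examines the free boundary. It rests on a comparison principle without strict separation, obtained from one explicit bump function and Nash's inequality.

## 1. The theorem

Let $\nu>0$, and let $G$ be smooth with $G'<0$ and $G(p_M)=0$ for some $p_M>0$. Let $\Omega$ be $\mathbb R^n$ or a bounded Lipschitz domain, and put $Q_T=\Omega\times(0,T)$. Let $\rho_m\ge0$ be the bounded solution of
$$\partial_t\rho_m-\Delta\rho_m^m-\nu\Delta\rho_m=\rho_mG(p_m),\qquad p_m=\tfrac m{m-1}\rho_m^{m-1}.\tag{1}$$
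The hypotheses are those of [KPS, Theorem 1.1], with the standing conventions of [KPS, §2].

* $\rho_m(\cdot,0)\to\rho_0$ uniformly, and $p_m(\cdot,0)\le M_0$.
* $\rho_0:\overline\Omega\to[0,1]$ is continuous, and $\{\rho_0=1\}$ is the closure of a bounded Lipschitz domain $\Omega_0$.
* If $\Omega=\mathbb R^n$, then $\rho_0\in L^1$. Otherwise $\rho_m=\rho_L$ on $\partial\Omega\times[0,T]$, where $\rho_L$ is continuous, takes values in $[0,1)$, and agrees with $\rho_0$ at $t=0$.

For fixed $m$, equation (1) is uniformly parabolic, so $\rho_m$ is classical in the interior. It exists for all time if we freeze $\rho_L$ after time $T$. If its data are discontinuous, inequalities on the parabolic boundary refer to cluster values.

The limit equation is
$$b(u)_t-\nu\Delta u=F(u),\qquad b(s)=s^+,\quad F(s)=(s^+-\nu)G(s^-)=G(0)s^+-\nu G(s^-).\tag{2}$$
The lateral datum is $g=\nu(1-\rho_L)$. The initial datum is $u_0=-w$ in $\Omega_0$ and $u_0=\nu(1-\rho_0)$ elsewhere, where $-\Delta w=G(w)$ in $\Omega_0$ and $w=0$ on $\partial\Omega_0$.

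**Definition.** Let $\Theta(s)$ be $\{1\}$, $[0,1]$ or $\{0\}$ according as $s>0$, $s=0$ or $s<0$. Consider cylinders $E=D\times(t_1,t_2]$ with $D$ smooth and bounded, and write $\partial_PE=\overline E\setminus E$. An *upper barrier* on $E$ is a function $\varphi$, of class $C^{2,1}_{x,t}$ near $\overline E$, such that
$$\theta\varphi_t-\nu\Delta\varphi>F(\varphi)\quad\text{on }\overline E,\text{ for all }\theta\in\Theta(\varphi).$$
A bounded upper semicontinuous $u$ is a *subsolution* if $u<\varphi$ on $\partial_PE$ implies $u<\varphi$ in $E$, for every upper barrier on a cylinder compactly contained in its domain. *Lower barriers* and *supersolutions* are defined symmetrically.

A *viscosity solution with data $u_0,g$* is a supersolution $u$ in $Q_T$ such that its upper envelope $u^*$ is a subsolution, $u\to g$ at the lateral boundary, and $u(\cdot,t)\to u_0$ uniformly as $t\to0$.

Uniform attainment of $u_0$ is part of [KPS, Definition 2.2]. That paper also uses barriers with a corner at level zero. The appendix shows that adding them changes nothing, and explains why the smooth barriers cannot be omitted.

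**Theorem.**

**(a)** *If $u$ is a viscosity solution with data $u_0,g$, then $\rho_m\to1-\nu^{-1}b(u)$ uniformly in $Q_T$. Moreover $p_m\to u^-$ almost everywhere.*

**(b)** *If $\Omega$ is bounded, or if $\rho_0\to0$ at infinity, there is exactly one viscosity solution in $Q_T$. For $\Omega=\mathbb R^n$, this decay is necessary for a solution to exist.*

This is [KPS, Theorem 1.1], together with the well-posedness that its statement presupposes. By the last assertion, the decay of $\rho_0$ is already implicit in that statement.

### Previous work and what is new

Perthame, Quirós, Tang and Vauchelet [PQTV] proved $L^p$ convergence, $p<\infty$, assuming $\partial_t\rho_m\ge0$ initially. Uniform convergence for general data is due to [KPS], and I know of no other proof of it. That proof needs:

1. the approximation of radial two-phase barriers by barriers for (1);
2. the strict comparison principle of Kim and Požár [KP], extended to (2) through estimates on the speed of the free boundary;
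3. the weak theory of Alt and Luckhaus [AL], and its identification with the viscosity theory;
4. the continuity theorem of DiBenedetto and Gariepy [DG].

We use none of these. They are replaced by Proposition 3, a comparison principle proved from two lemmas. It needs no strict separation, orders the positive parts everywhere, and requires only the positive parts to be ordered initially. Thus it gives continuity of the limit, uniform convergence and identification of the limit at once, without any analysis of the initial layer of the pressure.

Beyond the maximum principle and classical facts about the Laplace and heat equations, we use three standard results.

* A semiconvex function is twice differentiable a.e., and its distributional Laplacian dominates its pointwise Laplacian (Alexandrov; see [EG]).
* For Lipschitz $f$ on an interval, $\int_{\{f\in I\}}|f'|=\int_I\#\partial\{f>\lambda\}\,d\lambda$ (coarea formula; see [EG]).
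* On $\mathbb R^n$, $\|f\|_2^{2+4/n}\le C_n\|\nabla f\|_2^2\|f\|_1^{4/n}$ (Nash [N]).

Several ideas are borrowed. Half-relaxed limits are due to Barles and Perthame [BP], and [KPS] applies them to the same variable $u_m$ that we use. The passage from viscosity to distributional inequalities by sup-convolution follows [I, JJ], and maxima over small sets are used in [KP]. The $L^1$ argument is Kato's inequality, as in [AL]. Lemma 2 is a De Giorgi type lemma (compare [S]), with the iteration replaced by an ODE. The main new device is the penalty in Lemma 1, which makes sup-convolution compatible with the discontinuous coefficient $b'(u)$.

## 2. Conventions and the bump function

We rescale $x$ by $\sqrt\nu$, so that **from now on $\nu\Delta$ is written $\Delta$**. The constant $M\ge\max(1,\nu)$ bounds the absolute values of the sub- and supersolutions at hand, and $\Lambda=1+\max_{|s|\le10M}|F(s)|$.

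Since $\Theta$ has a closed graph, the barrier inequality is an open condition. In particular, a barrier remains one if we add a small constant and make the cylinder slightly taller. Subsolutions also have the following property, and supersolutions the symmetric one.

**(T)** If $\phi\in C^{2,1}$ and $u-\phi$ has a local maximum at $z$, then $\theta\phi_t(z)-\Delta\phi(z)\le F(u(z))$ for some $\theta\in\Theta(u(z))$.

Indeed, otherwise $\phi-\phi(z)+u(z)+|\cdot-z|^4$ would violate the definition on a small cylinder whose top is centered at $z$.

By looking at a first contact point, one sees that upper barriers are supersolutions, lower barriers are subsolutions, and classical stationary solutions are both.

For $0<\delta<1$, fix a smooth nondecreasing $\chi$ with $\chi(s)=0$ for $s\le0$ and $\chi(s)=s$ for $s\ge\delta$. For $r>0$ put
$$P(x)=\chi\big(6M(1-r^n|x|^{-n})\big),\qquad P(0)=0.$$
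Then $P$ is smooth, $0\le P\le6M$, $P=0$ for $|x|\le r$, and $P\ge3M$ for $|x|\ge2r$.

Set $\kappa=2^{-n}$. Since $\Delta|x|^{-n}=2n|x|^{-n-2}$, there are $r_0$ independent of $\delta$, and $K$ independent of $r$, such that for $r\le r_0$
$$\Delta P+\Lambda\le-\kappa r^{-2}\ \text{ on }\{P\ge\delta\}\cap\overline B_{2r},\qquad|\Delta P|+\Lambda\le Kr^{-2}\ \text{ everywhere}.\tag{3}$$
Hence, for $|x|\le2r$, the function $\psi(x,t)=P(x)+Kr^{-2}t$ satisfies
$$\theta\psi_t-\Delta\psi\ge\Lambda\qquad\text{if }\theta=1,\text{ or if }\theta\ge0\text{ and }P(x)\ge\delta.\tag{4}$$

## 3. The comparison principle

Let $u^r(x,t)$ be the maximum of $u$ over $\overline B_r(x)\times[t-r,t+r]$, and let $v_r(x,t)$ be the minimum of $v$ over the same set. For a subsolution $u$ and a supersolution $v$, semicontinuity gives $u^r\downarrow u$ and $v_r\uparrow v$ as $r\downarrow0$.

**Lemma 1.** *Let $u$ be a subsolution near a compact cylinder $\mathcal C$. For every small $r$ and every $\varepsilon>0$, there are a Lipschitz function $W$ and a bounded function $e\ge0$ on $\mathcal C$ such that*
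$$u^r\le W\le u^{2r},\qquad b(W)_t-\Delta W\le F(W)+e\ \text{ in distributions},\qquad\int_{\mathcal C}e\le\varepsilon.$$
*For a supersolution $v$ there is likewise $V$ with $v_{2r}\le V\le v_r$ and $b(V)_t-\Delta V\ge F(V)-e$.*

*Proof.* We use only that $F$ is locally Lipschitz and that $b'$ is $0$ on one half-line and $1$ on the other. So the second statement follows from the first by changing signs.

Let $S(t)=L\big((|t|-r)^+\big)^2$, with $L$ so large that $\sqrt{2M/L}\le\min\big(r,\delta r^2/(2K)\big)$. Define
$$W(x,t)=\max_{(y,s)}\big[u(y,s)-P(y-x)-S(s-t)\big],$$
the maximum being over a fixed compact neighborhood of $\mathcal C$. At a maximizer $P+S\le2M$, so $|y-x|<2r$ and $|s-t|\le r+\sqrt{2M/L}$. Thus $u^r\le W\le u^{2r}$. Also $W$ is Lipschitz and semiconvex.

For fixed $x$, each set $\{t:W(x,t)>\lambda\}$ is a union of intervals of length at least $2r$. So it has at most $N=2+\ell/r$ boundary points in the time interval of $\mathcal C$, whose length we call $\ell$. By the coarea formula,
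$$\int_{\{W\in I\}}|W_t|\,dt\le N|I|\quad\text{for every interval }I.\tag{5}$$
The constant $N$ does not depend on $\delta$ or $L$.

Let $z=(x,t)$ be a point where $W$ is twice differentiable and $b(W)$ is differentiable. Let $z^*=(y,s)$ be a maximizer, and write $P^*=P(y-x)$ and $S^*=S(s-t)$, so that $u(z^*)=W(z)+P^*+S^*$. Varying $z$ with $z^*$ fixed gives
$$W_t(z)=S'(s-t),\qquad-\Delta W(z)\le\Delta P(y-x).\tag{6}$$
We claim that, at $z$,
$$b(W)_t-\Delta W-F(W)\le e:=C\delta+|W_t|\,\mathbf 1_{\{|W|\le2\delta\}}+Kr^{-2}\,\mathbf 1_{\{|W_t|>2\sqrt{L\delta}\}},\tag{7}$$
where $C$ depends only on $F$ and $M$.

*Case 1: $P^*>\delta$.* Apply (T) at $z^*$ to $P(\cdot-x)+S(\cdot-t)$. By (3) this gives $\theta S'(s-t)<0$, so $W_t<0$. By (6) and (3), the left side of (7) is negative.

*Case 2: $P^*\le\delta$ and $S^*\le\delta$.* We have $u(\cdot+z^*-z)\le W+P^*+S^*$ near $z$, with equality at $z$. Apply (T) to the Taylor polynomial of $W$ plus an arbitrarily small quadratic. This gives $\theta W_t-\Delta W\le F(u(z^*))$ for some $\theta\in\Theta(u(z^*))$. Now $|u(z^*)-W(z)|\le2\delta$, so $\theta=b'(W(z))$ unless $|W(z)|\le2\delta$. This gives (7).

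*Case 3: $S^*>\delta$.* Here $|W_t|>2\sqrt{L\delta}$ and $-\Delta W-F(W)\le Kr^{-2}$, by (6) and (3). So (7) can fail only if $W_t>0$, $|W(z)|>2\delta$ and $b'(W(z))=1$. In that event $s>t+r$. On $B_{2r}(x)\times(t+r,s]$ consider
$$\varphi=W(z)+\tfrac\delta2+\psi(\cdot-x,\ \cdot-t-r).$$
The time term of $\psi$ is at most $\delta/2$. So where $P<\delta$ we have $|\varphi-W(z)|\le2\delta$, and hence $\Theta(\varphi)=\{1\}$. By (4), $\varphi$ is an upper barrier. It exceeds $u$ on the bottom by the definition of $W$, and on the side because $P\ge3M$ there. Therefore $u(z^*)<\varphi(z^*)\le W(z)+P^*+\delta$, contradicting $S^*>\delta$.

Thus (7) holds a.e., and by semiconvexity it holds in distributions. By (5),
$$\int e\,dt\le C\delta\ell+4N\delta+Kr^{-2}MN/\sqrt{L\delta}.$$
Choose $\delta$ small and then $L$ large. ∎

The next lemma turns a lower bound in the mean into a pointwise one.

**Lemma 2.** *Let $0<\delta<1$ and $3\delta<\lambda\le M$. There are $\sigma,\eta>0$, depending only on $n,M,\Lambda,\delta$, with the following property. Let $r\le r_0$ and $t_1=t_0-\sigma r^2$, and let $v$ be a supersolution near $\overline B_{2r}(x_0)\times[t_1,t_0]$. If*
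$$r^{-n}\int_{B_{2r}(x_0)}\big(\lambda-b(v(x,t_1))\big)^+dx<\eta,\tag{8}$$
*then $v(x_0,t_0)\ge\lambda-\delta$.*

*Proof.* Take $x_0=0$, $A=2M(K+\kappa)/\delta$ and $\sigma=\delta/A$. Fix $r'<r$ so small that (8) also holds for $v_{2r'}$. Let $V,e$ be given by Lemma 1 with parameters $r',\varepsilon$. Put
$$\phi=\lambda-P(x)-Ar^{-2}(t-t_1),\qquad f=(\phi-V)^+,\qquad a=(b(\phi)-b(V))^+.$$
Then $0\le a\le f\le2M$, and $f$ vanishes near $\partial B_{2r}$. Where $P<\delta$ we have $\phi>\delta$, and so $a=\min(f,\phi)\ge\delta f/(2M)$. Together with (3), this gives
$$(\Delta P+\Lambda)f-Ar^{-2}a\le-\kappa r^{-2}f\quad\text{throughout }B_{2r}.\tag{9}$$

Since $a=f$ where $V>0$, and $\phi>0$ where $a>0$, we have $\frac12(a^2)_t=a\phi_t-f\,b(V)_t$ a.e. Test the inequality for $V$ with $f$, and use $\int\nabla V\cdot\nabla f=-\int|\nabla f|^2+\int f\Delta P$. With (9) we obtain
$$\frac12\frac d{dt}\int a^2\le-\int|\nabla f|^2-\kappa r^{-2}\int f+2M\int e.$$
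Let $J(t)=r^{-n}\int a^2$ and $\alpha=\frac{n+2}{n+4}<1$. Nash's inequality for $f$ gives
$$J^\alpha\le Cr^{2-n}\Big(\int|\nabla f|^2+\kappa r^{-2}\int f\Big).$$
Hence $\tilde J(t)=\big(J(t)-4Mr^{-n}\int_{t_1}^t\!\int e\big)^+$ satisfies $\tilde J'\le-cr^{-2}\tilde J^\alpha$, with $c=c(n)>0$. Also $\tilde J(t_1)\le M\eta$. If we choose $\eta$ with $(M\eta)^{1-\alpha}=c(1-\alpha)\sigma$, then $\tilde J(t_0)=0$.

At time $t_0$ we have $\phi=\lambda-\delta$ and $V\le v(0,t_0)$ on $B_{r'}$. Therefore
$$|B_{r'}|\Big(\big(\lambda-\delta-b(v(0,t_0))\big)^+\Big)^2\le r^nJ(t_0)\le4M\varepsilon.$$
Let $\varepsilon\to0$ with $r'$ fixed. ∎

**Proposition 3.** *Let $D$ be $\mathbb R^n$ or a bounded Lipschitz open set. Let $u$ be a subsolution and $v$ a supersolution in $D\times(0,T)$. Suppose that, possibly after modification on a null set,*

* *$(b(u)-b(v))^+\to0$ at every point of $D\times\{0\}$;*
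* *$(u-v)^+\to0$ at every point of $\partial D\times(0,T)$.*

*Then $u\le v$ almost everywhere, and $b(u)\le b(v)$ everywhere.*

*Proof. Step 1: almost everywhere.* Take $W,V$ from Lemma 1 and subtract their inequalities. Test with $\zeta\min\big(k(W-V)^+,1\big)$, where $0\le\zeta\in C_c^\infty$. Discard the nonnegative term containing $|\nabla(W-V)|^2$, and let $k\to\infty$. Since $W,V$ are Lipschitz, $\mathbf 1_{\{W>V\}}(b(W)-b(V))_t=\partial_t(b(W)-b(V))^+$ a.e. We obtain
$$\partial_t(b(W)-b(V))^+-\Delta(W-V)^+\le(F(W)-F(V))\mathbf 1_{\{W>V\}}+e_W+e_V.$$
Put $X=(u^+-v^+)^+$ and $Y=(v^--u^-)^+$, so that $X+Y=(u-v)^+$. Let $\gamma=\nu\min_{[0,M]}|G'|>0$. Using the form of $F$ and letting $r,\varepsilon\to0$, we get
$$X_t-\Delta(X+Y)\le G(0)X-\gamma Y\quad\text{in distributions}.\tag{10}$$
We claim that, for some positive integrable weight $h$,
$$\frac d{dt}\int Xh+\frac\gamma2\int Yh\le C\int Xh.\tag{11}$$

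If $D=\mathbb R^n$, test (10) with $h=\exp\big(-\sqrt{\gamma(1+|x|^2)/2}\,\big)$, which satisfies $\Delta h\le\gamma h/2$.

If $D$ is bounded, let $-\Delta h=1$ in $D$ and $h=0$ on $\partial D$. Test (10) with $\zeta=\varepsilon j(h/\varepsilon)$, where $j$ is smooth and convex, $j=0$ on $[0,1]$, and $j'=1$ on $[2,\infty)$. Since $\Delta\zeta\ge-1$ and $\int\Delta\zeta=0$, we have $\int(\Delta\zeta)^+\le|D|$. Moreover $(\Delta\zeta)^+$ is supported in $\{h\le2\varepsilon\}$, where $X+Y$ is small. Letting $\varepsilon\to0$ gives (11).

Since $\int Xh\to0$ as $t\to0$, Gronwall's lemma gives $X=Y=0$ a.e.

*Step 2: everywhere.* Suppose $\lambda=u(x_0,t_0)>0$. Fix a small $\delta$, take $\sigma$ from Lemma 2, and let $t_1=t_0-\sigma r^2$. Given $\varepsilon\in(0,1)$, for all small $r$ we have $u<\lambda+\varepsilon$ on the closure of $E=B_{3r}(x_0)\times(t_1,t_0]$.

Let $\xi\in C_c^\infty(B_{2r}(x_0))$ satisfy $0\le\xi\le(\lambda-b(u(\cdot,t_1)))^+$. Let $H$ solve the heat equation in $E$, with initial value $\xi$ and zero lateral values. The function $\lambda+\varepsilon-H+\Lambda(t-t_1)$ is positive, so it is an upper barrier, and it exceeds $u$ on $\partial_PE$. Evaluate at $(x_0,t_0)$. By positivity and scaling of the Dirichlet heat kernel,
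$$c(n,\sigma)\,r^{-n}\int\xi\le H(x_0,t_0)\le\varepsilon+\Lambda\sigma r^2.$$
The function $(\lambda-b(u(\cdot,t_1)))^+$ is lower semicontinuous. Taking the supremum over $\xi$ therefore shows that (8) holds for $u$ when $r$ is small.

For almost every $r$, Step 1 gives $u(\cdot,t_1)\le v(\cdot,t_1)$ a.e., so (8) also holds for $v$. Lemma 2 gives $v(x_0,t_0)\ge\lambda-\delta$. Let $\delta\to0$. ∎

## 4. Convergence: proof of (a)

**Step 1: the equation for $u_m$.** The maximum principle gives $p_m\le\max(M_0,p_M,2)$. So $\rho_m\le1+o(1)$, and the functions
$$u_m=\nu(1-\rho_m)-\rho_m^m$$
are bounded by some $M$. Uniformly as $m\to\infty$,
$$\nu(1-\rho_m)=u_m^++o(1),\qquad p_m=u_m^-+o(1).\tag{12}$$
Indeed, where $\rho_m\le1-m^{-1/2}$, both $\rho_m^m$ and $p_m$ are $o(1)$. Elsewhere $\rho_m=1+o(1)$ and $\rho_m^m=p_m+o(1)$.

Equation (1) now reads
$$\theta_m\partial_tu_m-\Delta u_m=-\nu\rho_mG(p_m)=F(u_m)+o(1),\qquad\theta_m=\frac\nu{\nu+m\rho_m^{m-1}}.\tag{13}$$
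If $u_m(z_m)\to s$, then by (12) every cluster point of $\theta_m(z_m)$ lies in $\Theta(s)$. This implies the following, and its analogue for lower barriers.

**(S)** If $\varphi$ is an upper barrier and $u_m<\varphi$ on $\partial_PE$ for large $m$, then $u_m<\varphi$ in $E$ for large $m$.

Otherwise, along a subsequence, $\theta_m\varphi_t-\Delta\varphi\le F(\varphi)+o(1)$ at first contact points. In the limit this contradicts the barrier inequality.

Let $\overline u(z)$ and $\underline u(z)$ be the upper and lower limits of $u_m(z')$ as $m\to\infty$ and $z'\to z$. If $\overline u<\varphi$ on $\partial_PE$, apply (S) to $\varphi-\varepsilon$ on a slightly taller cylinder. This gives $\overline u<\varphi$ in $E$. So $\overline u$ is a subsolution, and likewise $\underline u$ is a supersolution.

**Step 2: boundary values.** Suppose $\Omega$ is bounded, and let $z_0=(x_0,t_0)\in\partial\Omega\times[0,\infty)$. With $-\Delta h=1$ in $\Omega$ and $h=0$ on $\partial\Omega$, put
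$$k=|z-z_0|^2+(2n+2t_0+1)h(x).$$
Then $\theta_mk_t-\Delta k\ge1$. Given $\varepsilon>0$, choose $A\ge\Lambda$ so that $|u_m-g(z_0)|\le\varepsilon+Ak$ on the parabolic boundary for large $m$. By the linear maximum principle for (13), the same holds inside. Hence $\overline u=\underline u=g$ on the lateral boundary.

Next, for either kind of $\Omega$, let $x_0\in\Omega$ and $c=b(u_0(x_0))$. Given $\delta$, take $r$ so small that $|b(u_0)-c|<\delta$ on $\overline B_{2r}(x_0)$. Work on $B_{2r}(x_0)\times(0,\delta r^2/K]$. By (4), the function $c+\delta+\psi(x-x_0,t)$ is an upper barrier. If $c>3\delta$, then $c-\delta-\psi(x-x_0,t)$ is a lower barrier. Apply (S) and let $\delta\to0$. We get $b(\overline u)=b(\underline u)=b(u_0)$ at $t=0$.

**Step 3: comparison.** Proposition 3 gives $\overline u=\underline u$ a.e. Together with Step 2, it also gives
$$b(\overline u)=b(\underline u)=:\beta\quad\text{on }\overline\Omega\times[0,\infty).$$
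So $\beta$ is continuous and $b(u_m)\to\beta$ uniformly on compact sets. By (12), $\rho_m\to1-\beta/\nu$ uniformly on compact sets.

Let $u$ be any viscosity solution. Proposition 3, applied to $(\overline u,u)$ and to $(u^*,\underline u)$, gives
$$u=\overline u=\underline u\ \text{ a.e.},\qquad b(u)=\beta\ \text{ everywhere in }Q_T.\tag{14}$$
By (12), $p_m\to u^-$ a.e. This proves (a) for bounded $\Omega$. For $\Omega=\mathbb R^n$ it proves locally uniform convergence, with no condition at infinity.

**Step 4: infinity.** Let $\Omega=\mathbb R^n$, and suppose a viscosity solution $u$ exists. We first show that $\rho_0\to0$ at infinity. Given a small $\delta$, choose $t_0$ with $|u-u_0|<\delta$ for $t\le t_0$. Use Lemma 2 with $\lambda=\nu-\delta$ and a fixed small $r$. The integrand in (8) is at most $\nu\rho_0\in L^1$, so (8) holds for all large $|x_0|$. For such $x_0$ we get $u_0(x_0)\ge\nu-3\delta$. This proves the decay, and with it the necessity claim in (b).

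Now assume $\rho_0\to0$ at infinity, and let $m_j\to\infty$ and $|x_j|\to\infty$. The initial data of $\rho_{m_j}(\cdot+x_j,\cdot)$ tend to $0$ locally uniformly, which is all the convergence that Steps 1–3 use. The constant $\nu$ solves (2), so these translates tend to $0$ uniformly on compact sets. Hence for every $\varepsilon>0$ there is $R$ such that
$$0\le\rho_m(x,t)\le\varepsilon\qquad\text{for }m\ge R,\ |x|\ge R,\ t\le T.\tag{15}$$
The limit $1-\beta/\nu$ obeys the same bound. So the convergence is uniform in $Q_T$. ∎

## 5. Existence and uniqueness: proof of (b)

Assume that $\Omega$ is bounded or that $\rho_0\to0$ at infinity. Define
$$u(z)=\operatorname*{ess\,liminf}_{z'\to z}\underline u(z').$$
This function is lower semicontinuous, and $\underline u\le u\le u^*\le\overline u$ with equality a.e. In particular $b(u)=\beta$, and $u\to g$ at the lateral boundary. By construction, a non-strict inequality between $u$ and a continuous function that holds a.e. in an open set holds everywhere in that set, for both $u$ and $u^*$.

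**The equation.** Let $\varphi$ be an upper barrier with $u^*<\varphi$ on $\partial_PE$. Apply Proposition 3 to $\overline u$, which equals $u^*$ a.e., and to $\varphi-\varepsilon$, on a slightly taller cylinder. This gives $u^*\le\varphi-\varepsilon$ in $E$. So $u^*$ is a subsolution. Likewise $u$ is a supersolution.

Both the initial condition and pointwise uniqueness use the following consequence of Proposition 3. Fix $t_0\in[0,T)$. By Step 2 or by (15), the set $Z=\{\beta(\cdot,t_0)=0\}$ is compact in $\Omega$.

**Lemma 4.** *Let $q\le0$ be bounded and lower semicontinuous on $\Omega$, with $q=0$ off $Z$. Suppose $-\Delta q\ge F(q)$ in the usual viscosity sense at points where $q<0$. Then for each $\varepsilon>0$ there are a neighborhood $D$ of $Z$ and $\tau>0$ such that $u\le q+2\varepsilon$ a.e. in $D\times(t_0,t_0+\tau)$.*

*Proof.* We have $F(0)<0$, and $F$ is strictly decreasing on $(-\infty,0]$. So we can choose $\varepsilon'\in(0,\varepsilon)$ with $F(\varepsilon')\le0$ and $F(s+\varepsilon+\varepsilon')\le F(s)$ for $\inf q\le s\le-\varepsilon$. Then
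$$v=\min(q+\varepsilon,0)+\varepsilon'$$
satisfies $-\Delta v\ge F(v)$ in the viscosity sense. It is a stationary supersolution, because a lower barrier has $\varphi_t\ge0$ at a first contact point.

Choose a smooth neighborhood $D\Subset\Omega$ of $Z$ and $\tau>0$ with $\beta<\varepsilon'$ on $\overline D\times[t_0,t_0+\tau]$. Since $v=\varepsilon'$ off $Z$, we have $\overline u<v$ near $\partial D$ and $\beta(\cdot,t_0)\le b(v)$ in $D$. Proposition 3 gives $\overline u\le v\le q+2\varepsilon$ a.e. ∎

**The initial condition.** We show that $u(z)\to u_0(x_0)$ as $z\to(x_0,0)$. Uniformity then follows from compactness and, when $\Omega=\mathbb R^n$, from (15).

If $x_0\notin\overline{\Omega_0}$, then $u=\beta$ near $(x_0,0)$, and the claim is clear. If $x_0\in\overline{\Omega_0}$, Lemma 4 with $t_0=0$ and $q=\min(u_0,0)$ gives $\limsup u\le u_0(x_0)$.

For the lower bound, take smooth neighborhoods $D_k$ decreasing to $\overline{\Omega_0}$. Let $w_k\in[0,p_M]$ solve the same Dirichlet problem as $w$, but in $D_k$, and extend it by zero. Then $-w_k$ is a stationary solution in $D_k$ with $b(-w_k)=0$, and $u>0$ near $\partial D_k$ for small $t$. Proposition 3 gives $u\ge-w_k$ in $D_k$ for small $t$.

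It remains to see that $w_k\downarrow w$. The decreasing limit $w_\infty\ge0$ solves the equation in $\Omega_0$, vanishes off $\overline{\Omega_0}$, and is subharmonic in $\mathbb R^n$ after adding a quadratic. At $x\in\partial\Omega_0$, the sub-mean value inequality, upper semicontinuity and an exterior cone give $w_\infty(x)\le(1-c)w_\infty(x)$ with $c>0$. So $w_\infty=0$ on $\partial\Omega_0$, and $w_\infty=w$.

**Uniqueness.** Let $\tilde u$ be another viscosity solution. By (14) and lower semicontinuity, $\tilde u\le u$. Where $\tilde u\ge0$, we have $\tilde u=\beta\ge u$.

Fix $t_0\in(0,T)$ and put $q=\min(\tilde u(\cdot,t_0),0)$. This function satisfies the hypotheses of Lemma 4. Indeed, suppose $q-\phi$ has a strict local minimum at $x$, with $q(x)<0$. Then $\tilde u-\phi+k(t-t_0)^2$ has local minima $z_k\to(x,t_0)$ with $\tilde u(z_k)\to q(x)$. At these points (T) applies with $\theta=0$, and in the limit $-\Delta\phi(x)\ge F(q(x))$.

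In particular $q$ is superharmonic after subtracting a quadratic, so it equals its essential lower limit at every point. Lemma 4 now gives $u(\cdot,t_0)\le q$ on $Z$. Hence $u\le\tilde u$ also where $\tilde u<0$. ∎

## Appendix. Barriers with a corner

Definitions 2.1–2.3 of [KPS] follow [KP], from which we take the signs. They allow general parabolic neighborhoods in place of cylinders. This makes no difference, since one can restrict to a thin cylinder around the compact set of first contact points.

Their upper barriers are continuous, and $C^{2,1}$ up to a regular interface $\Gamma=\{\varphi=0\}$ from each side. They satisfy the strict differential inequality off $\Gamma$. On $\Gamma$, the one-sided gradients satisfy $0<|\nabla\varphi^+|<|\nabla\varphi^-|$.

**Smooth barriers must also be admitted.** The printed definition lists only the barriers just described. Such a barrier, if positive on $\partial_PE$, cannot acquire a first zero, because its gradient would vanish there. With these barriers alone, $u\equiv0$ would therefore count as a solution of (2), although $F(0)\ne0$. This would contradict [KPS, Lemma 5.1], whose proof uses a smooth barrier in our sense. We therefore read the definition as admitting both kinds, as [KPS] does in practice.

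**Barriers with a corner then add nothing.** Let $\varphi$ be such an upper barrier. Extending its two phases, write $\varphi=\min(\varphi_1,\varphi_0)$ on $\overline E$. Here $\varphi_1,\varphi_0\in C^{2,1}$ extend the positive and negative phases respectively, $d=\varphi_0-\varphi_1$ vanishes only on $\Gamma$, and $\nabla d\ne0$ there. Put
$$R=\sqrt{d^2+\varepsilon^2},\qquad\varphi^\varepsilon=\tfrac12(\varphi_0+\varphi_1-R),$$
so that $\varphi-\varepsilon\le\varphi^\varepsilon<\varphi$. At a point where $\varphi=\varphi_i$, differentiation gives, for $\theta\in\Theta(\varphi^\varepsilon)$,
$$\theta\varphi^\varepsilon_t-\Delta\varphi^\varepsilon-F(\varphi^\varepsilon)\ \ge\ \big[i\,\partial_t\varphi_i-\Delta\varphi_i-F(\varphi_i)\big]+\frac{\varepsilon^2}{R^2}\Big(\frac{|\nabla d|^2}{2R}-C\Big).$$
We used that $1-|d|/R\le\varepsilon^2/R^2$, and that $\theta\ne i$ is possible only where $0\le\varphi\le\varepsilon$, hence only where $R=O(\varepsilon)$.

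The square bracket is nonnegative, and positive off $\Gamma$. For small $\varepsilon$, the last term is positive in a fixed neighborhood of $\Gamma$, and it tends to zero uniformly outside that neighborhood. So $\varphi^\varepsilon$ is a smooth upper barrier.

If a subsolution satisfies $u<\varphi$ on $\partial_PE$, then $u<\varphi^\varepsilon$ there for small $\varepsilon$. Hence $u<\varphi^\varepsilon<\varphi$ in $E$. Lower barriers are treated symmetrically.

## References

[AL] H. W. Alt and S. Luckhaus, *Quasilinear elliptic-parabolic differential equations*, Math. Z. 183 (1983).

[BP] G. Barles and B. Perthame, *Discontinuous solutions of deterministic optimal stopping time problems*, RAIRO Modél. Math. Anal. Numér. 21 (1987).

[DG] E. DiBenedetto and R. Gariepy, *Local behavior of solutions of an elliptic-parabolic equation*, Arch. Rational Mech. Anal. 97 (1987).

[EG] L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

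[I] H. Ishii, *On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions*, Funkcial. Ekvac. 38 (1995), 101–120.

[JJ] V. Julin and P. Juutinen, *A new proof for the equivalence of weak and viscosity solutions for the $p$-Laplace equation*, Comm. Partial Differential Equations 37 (2012); arXiv:1104.2197.

[KP] I. C. Kim and N. Požár, *Nonlinear elliptic-parabolic problems*, Arch. Ration. Mech. Anal. 210 (2013); arXiv:1203.2224.

[KPS] I. C. Kim, B. Perthame and P. E. Souganidis, *Free boundary problems for tumor growth: a viscosity solutions approach*, arXiv:1507.00796. Numbering refers to the arXiv text.

[N] J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958).

[PQTV] B. Perthame, F. Quirós, M. Tang and N. Vauchelet, *Derivation of a Hele-Shaw type system from a cell model with active motion*, Interfaces Free Bound. 16 (2014); arXiv:1401.2816.

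[S] P. E. Sacks, *Continuity of solutions of a singular parabolic equation*, Nonlinear Anal. 7 (1983), 387–409.
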